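\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Siid}{\Sigma_{\rm iid}}
\newcommand{\Cstr}{C_{W,\epsilon}^{J,{\rm str}}}

\title{A Sphere-Packing Proof of the Volume-Refined Converse
for Noisy Permutation Channels}
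\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Fisher-volume converse of Feng, Lv, Li and Jin
for noisy permutation channels. It covers every strictly positive DMC, every
dimension $d\ge1$ of the reachable output polytope, and every average error
probability in $(0,1)$. The original proof uses a stratified Jeffreys mixture,
a uniform Laplace approximation, and a separate analysis near the faces of the
polytope. We use instead one explicit auxiliary density: a weight along the
polytope times a Gaussian density across it. A single application of the local
limit theorem and Fatou's lemma then gives a sphere-packing bound, with no case
distinction. This bound implies the known converse with a strictly smaller
constant, and it is asymptotically exact for the binary symmetric channel. We
also give a short proof of the accompanying Gaussian achievability bound.
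\end{abstract}

\section{Introduction}

In a \textit{noisy permutation channel}, a codeword passes through a discrete
memoryless channel (DMC) $W$, and the received symbols are then shuffled. The
model is motivated by \textit{multipath routing} and \textit{DNA storage}
\cite{kovacevic,makur}. Only the output histogram is informative, so the
largest code size $M^\star(n,\epsilon)$ at blocklength $n$ and error
probability $\epsilon$ is polynomial in $n$. Let $d$ be the dimension of the
\textit{reachable output polytope} $\cP_W$, the convex hull of the rows of $W$.
Makur \cite{makur} showed that the exponent $d/2$ is achievable. Tang and
Polyanskiy \cite{tang} proved the matching weak converse for strictly positive
$W$. The fixed-error bounds of \cite{feng-upper,feng-lower} have the right
exponent when $\cP_W$ has full dimension in the output simplex.

Feng, Lv, Li and Jin \cite{FLLJ} reached the constant order for all strictly
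positive channels. Their main theorem \cite[Theorem~4]{FLLJ} is the converse
\begin{equation}
\log M^\star(n,\epsilon)\le\frac d2\log n+\log\cJ_W+\Cstr+o(1),
\label{eq:main}
\end{equation}
where $\cJ_W$ is the Fisher volume of $\cP_W$ and $\Cstr$ is defined by a
Gaussian testing problem. They complement it with an achievability bound that
has the same leading term \cite[Proposition~1]{FLLJ}.

Their proof of \eqref{eq:main}, the only one we know of, tests each codeword
against a Jeffreys mixture of product distributions. The mixture has to be
evaluated by a Laplace approximation, which fails near the boundary of $\cP_W$.
A further mixture is therefore added on every face, and the codewords are
divided into an interior zone and a boundary zone. The proof also needs an
expurgation step, an expansion of a likelihood ratio, and a semicontinuity
argument for the Neyman--Pearson function.

All of these steps can be avoided. The fluctuation of the histogram
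\textit{across} the affine hull of $\cP_W$ has a covariance that depends on the
codeword only through its mean output distribution. We may therefore take as
auxiliary density a weight along the affine hull, multiplied by the Gaussian
density of this fluctuation. Its total mass can be read off directly. The
Gaussian factor is shared with the limiting channel law and integrates out,
leaving the volume of a ball in $\bbR^d$. Finally, we let the weight extend
slightly beyond $\cP_W$, so that boundary codewords behave like all others.

The contributions of this paper are the following.
\begin{itemize}
\item We prove a sphere-packing bound (Theorem~\ref{thm:sphere}) and deduce
\eqref{eq:main} from it (Theorem~\ref{thm:main}). The deduction evaluates the
testing constant in closed form for every channel. No result of \cite{FLLJ} is
assumed.
\item We reprove the achievability bound of \cite{FLLJ} with the same
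codebook. A direct disjointness argument replaces the analysis of
nearest-neighbor errors.
\item We show that the sphere-packing bound gives the exact asymptotics of
$M^\star(n,\epsilon)$ for the binary symmetric channel (BSC).
\end{itemize}

The tools are classical. We use the \textit{meta-converse} \cite{ppv} in a form
based on the minimum of two densities, as in the variational formula of Elkayam
and Feder \cite{elkayam}. Comparing decoding regions with a ball goes back to
Shannon \cite{shannon}; the closest Gaussian analogues of
Theorem~\ref{thm:sphere} are in \cite{tarokh,ingber}. Smoothing counts by
uniform noise is a standard device; see, e.g., \cite{carter}. Boundary
corrections, and auxiliary mass placed outside a parametric family, are
familiar in universal coding \cite{takeuchi}. The covariance $\Sigma(p)$ below
is that of \cite{FLLJ}. For binary inputs, the associated Fisher information
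appears in Shvets's work on shuffling \cite{shvets}.

Section~\ref{sec:model} describes the model and its geometry.
Section~\ref{sec:ach} treats achievability. Section~\ref{sec:conv}, which does
not rely on Section~\ref{sec:ach} before its final corollary, proves the
converse. Section~\ref{sec:bsc} treats the BSC.

\subsection{Notation}

Logarithms are to base two. The alphabets are $\cX$, with $|\cX|=k$, and
$\cY=\{1,\dots,m\}$. We write $\Delta_{k-1}$ for the probability simplex in
$\bbR^k$ and $b_1,\dots,b_m$ for the standard basis of $\bbR^m$. Volumes and
densities on an affine subspace refer to its Euclidean measure.

The centered Gaussian density with covariance $\Sigma$ is $\phi_\Sigma$; on a
zero-dimensional space it equals $1$. The standard Gaussian density on $\bbR^d$
is $\phi$, and $\Phi$ is the standard normal distribution function on $\bbR$.
For $\alpha\in(0,1)$, the centered ball in $\bbR^d$ with standard Gaussian
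measure $\alpha$ has radius $r_\alpha$ and volume $\omega_\alpha$.

For achievability we use the Berry--Esseen theorem \cite[Ch.~XVI.5]{feller}: if
$X_1,\dots,X_n$ are independent and centered with total variance $\sigma^2>0$,
then the distribution function of $\sum_iX_i/\sigma$ differs from $\Phi$ by at
most $6\sum_i\bbE|X_i|^3/\sigma^3$.

\section{System Model and Reachable Output Polytope}\label{sec:model}

\subsection{System Model}

A code assigns a word of $\cX^n$ to each of $M$ equally likely messages. The
word is sent through the DMC $W$, and an independent uniform permutation of the
output symbols produces $Y^n$, from which the decoder guesses the message. Let
$M^\star(n,\epsilon)$ be the largest $M$ for which average error probability at
most $\epsilon\in(0,1)$ is possible.

Write $W_x=W(\cdot|x)$, and let $N=b_{Y_1}+\dots+b_{Y_n}$ be the output count
vector. Suppose that the codeword has type $p$. Then $N$ is a sum of $n$
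independent vectors $b_Y$, of which $np(x)$ have $Y\sim W_x$. Given $N$, the
word $Y^n$ is uniform on its type class.

\subsection{Reachable Output Geometry}

Let $\cP_W=\{pW:p\in\Delta_{k-1}\}$ and $d=\dim\cP_W$. As in \cite{FLLJ}, the
following assumption is in force throughout.

\begin{assumption}
We have $d\ge1$ and $p_{\min}:=\min_{x,y}W(y|x)>0$.
\end{assumption}

Let $\cH=\{z\in\bbR^m:\sum_yz_y=0\}$. Let $\cA$ be the affine hull of $\cP_W$,
let $L\subseteq\cH$ be its direction space, and let $L^\perp$ be the orthogonal
complement of $L$ within $\cH$. We write vectors of $\cH$ as $s+t$, with
$s\in L$ and $t\in L^\perp$. Fix an $m\times d$ matrix $E$ whose columns are an
orthonormal basis of $L$.

For $p\in\Delta_{k-1}$ and $q\in\cP_W$, put
\[
\Siid(q):=\diag(q)-qq^\top,\qquad
\Sigma(p):=\sum_xp(x)\,\Siid(W_x).
\]
A codeword of type $p$ gives $N$ the mean $npW$ and the covariance
$n\Sigma(p)$. Since $z^\top\Siid(q)z=\Var_{Y\sim q}(z_Y)$ and $q$ has full
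support, both matrices are positive definite on $\cH$. We regard them as
operators on $\cH$ and invert them there. Define
\[
I(p):=E^\top\Sigma(p)^{-1}E .
\]

For $t\in L^\perp$, the mean $\langle t,W_x\rangle$ of $t_Y$ under $W_x$ does
not depend on $x$. The law of total variance therefore gives
\begin{equation}
t^\top\Sigma(p)\,t=t^\top\Siid(q)\,t,\qquad t\in L^\perp,\quad q=pW .
\label{eq:transversal}
\end{equation}
Let $\Gamma(q)$ be the covariance on $L^\perp$ defined by this quadratic form.
It is positive definite and continuous in $q\in\cP_W$. The next lemma is
ordinary Gaussian conditioning.

\begin{lemma}\label{lem:factor}
Let $q=pW$, and let $\Sigma$ be either $\Sigma(p)$ or $\Siid(q)$. Put
$I=E^\top\Sigma^{-1}E$ and $\zeta(z)=I^{-1/2}E^\top\Sigma^{-1}z$. If
$Z\sim\mathcal N(0,\Sigma)$, then $\zeta(Z)$ is standard Gaussian. For fixed
$t$, the map $s\mapsto\zeta(s+t)$ is an affine bijection $L\to\bbR^d$ with
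Jacobian $\sqrt{\det I}$, and
\begin{equation}
\phi_\Sigma(s+t)=\sqrt{\det I}\;\phi\bigl(\zeta(s+t)\bigr)\,\phi_{\Gamma(q)}(t).
\label{eq:factor}
\end{equation}
\end{lemma}

\begin{proof}
The covariance of $\zeta(Z)$ is the identity. For $t\in L^\perp$ we have
$\bbE[\zeta(Z)\langle Z,t\rangle]=I^{-1/2}E^\top t=0$. Hence $\zeta(Z)$ is
independent of the $L^\perp$-component of $Z$, whose covariance is $\Gamma(q)$
by \eqref{eq:transversal}. Finally, $\zeta(Ev+t)=I^{1/2}v+\zeta(t)$ for
$v\in\bbR^d$. This gives the Jacobian, and \eqref{eq:factor} follows by a
change of variables.
\end{proof}

\section{Gaussian Approximation of Achievability}\label{sec:ach}

We first recall the quantities in \cite[Proposition~1]{FLLJ}. Let
$S\subseteq\cA$ be a $d$-simplex of least volume containing
$\cA\cap\Delta_{m-1}$; the proof uses only that $S\supseteq\cP_W$. Let
$T:\Delta_d\to S$ be its barycentric parametrization, and put
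\[
K_W:=T^{-1}(\cP_W),\qquad \lambda_W^\star:=\vol_d(\cP_W)/\vol_d(S).
\]
Let $h=(h_0,\dots,h_d)$ be the affine map that projects $\bbR^m$ orthogonally
onto $\cA$ and then takes barycentric coordinates. For $u\in K_W$ and $i\ne j$,
let $V_{ij}(u)$ be the variance of $(h_i-h_j)(b_Y)$ when $Y\sim T(u)$.

These variances are positive. Otherwise $h_i-h_j$ would be constant on
$b_1,\dots,b_m$, and hence on $S$, whereas it takes the values $1$ and $-1$ at
two vertices of $S$. By compactness they are bounded away from $0$ and
$\infty$. Define
\[
\Psi_c(u):=\sum_{i\ne j}\Phi\Bigl(-\frac1{c\sqrt{V_{ij}(u)}}\Bigr),\qquad
A_W(c):=\frac1{\vol_d(K_W)}\int_{K_W}\Psi_c(u)\,du .
\]
The function $A_W$ is nondecreasing and tends to $0$ as $c\downarrow0$. Thus
$c_\epsilon:=\sup\{c>0:A_W(c)<\epsilon\}$ is positive.

\begin{proposition}\label{prop:ach}
For every $\epsilon\in(0,1)$ and $c\in(0,c_\epsilon)$,
\[
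\log M^\star(n,\epsilon)\ge d\log(c\sqrt n)+\log\lambda_W^\star-\log d!+o(1).
\]
\end{proposition}

\begin{proof}
Let $\ell=\lfloor c\sqrt n\rfloor$, and take the message set
$\cU=K_W\cap\ell^{-1}\bbZ^{d+1}$ of \cite{FLLJ}. For $u\in\cU$, put
\[
\cV_u:=\{z\in\bbR^{d+1}:(z-u)_i-(z-u)_j<1/\ell\ \text{ for all }i\ne j\}.
\]
These sets, which are Voronoi cells of a scaled root lattice \cite{conway}, are
disjoint. Indeed, for distinct $u,v\in\cU$, the vector $\ell(v-u)$ is a nonzero
integer vector with zero sum. Hence $(v-u)_i-(v-u)_j\ge2/\ell$ for some $i,j$.
Adding the $(i,j)$ inequality of $\cV_u$ to the $(j,i)$ inequality of $\cV_v$
would contradict this. We decode to $u$ when $h(N/n)\in\cV_u$.

Following \cite{makur}, draw the codeword of $u$ i.i.d.\ from some $p_u$ with
$p_uW=T(u)$. The output symbols are then i.i.d.\ with law $T(u)$, so $h(N/n)$
is an average of $n$ bounded i.i.d.\ vectors with mean $u$. Since
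$\sqrt n/\ell\ge1/c$, the union bound and the Berry--Esseen theorem bound the
error probability of $u$ by $\Psi_c(u)+O(n^{-1/2})$, uniformly in $u$.

Deleting one coordinate maps $\Delta_d$ to a simplex of volume $1/d!$ and the
grid to $\ell^{-1}\bbZ^d$. Convergence of Riemann sums over a polytope gives
\[
|\cU|=(\lambda_W^\star+o(1))\frac{\ell^d}{d!},\qquad
\frac1{|\cU|}\sum_{u\in\cU}\Psi_c(u)\to A_W(c)<\epsilon .
\]
For large $n$, some codebook therefore has average error below $\epsilon$.
\end{proof}

\section{A Sphere-Packing Converse}\label{sec:conv}

\subsection{Local Asymptotics and Meta-Converse}

We smooth the counts so that they have a density. Let $U_1,\dots,U_{m-1}$ be
uniform on $[0,1)$ and independent of each other and of everything else. Put
$U=(U_1,\dots,U_{m-1},-\sum_{y<m}U_y)\in\cH$. Rounding recovers $N$ from $N+U$.
For a codeword of type $p$, let $f_{n,p}$ be the piecewise constant density on
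$\cH$ of $(N+U-npW)/\sqrt n$.

\begin{lemma}[Local limit theorem]\label{lem:llt}
If $n\to\infty$ along a subsequence and the types $p_n$ converge to $p$, then
$f_{n,p_n}(z)\to\phi_{\Sigma(p)}(z)$ for every $z\in\cH$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

Record the smoothed output as the unique pair $(a,t)\in\cA\times L^\perp$ with
\[
\frac{N+U}n=a+\frac t{\sqrt n}.
\]
These coordinates do not depend on the codeword. For a codeword of type $p$,
the pair $(a,t)$ has density
\begin{equation}
F_{n,p}(a,t)=n^{d/2}f_{n,p}\bigl(\sqrt n\,(a-pW)+t\bigr).
\label{eq:F}
\end{equation}

\begin{lemma}[Meta-converse]\label{lem:meta}
For every integrable $G\ge0$ on $\cA\times L^\perp$,
\[
M^\star(n,\epsilon)\Bigl(\min_p\int\min\{F_{n,p},G\}-\epsilon\Bigr)\le\int G,
\]
where $p$ ranges over the types of length $n$.
\end{lemma}

\begin{proof}
Take a code with $M$ messages and error at most $\epsilon$, and let $F_j$ be
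the density \eqref{eq:F} under message $j$. Both $Y^n$ and $(a,t)$ determine
$N$, and given $N$ their laws do not depend on the message. Hence
\[
M(1-\epsilon)\le\sum_{y^n}\max_j\bbP[Y^n=y^n\mid j]
=\sum_\nu\max_j\bbP[N=\nu\mid j]=\int\max_jF_j .
\]
Pointwise, $\max_jF_j\le G+\sum_j(F_j-\min\{F_j,G\})$. Integrating gives
$\sum_j\int\min\{F_j,G\}-M\epsilon\le\int G$.
\end{proof}

\subsection{Sphere-Packing Bound}

\begin{theorem}\label{thm:sphere}
Let $w$ be a continuous function on $\cP_W$ such that
$w(pW)\ge\sqrt{\det I(p)}$ for all $p\in\Delta_{k-1}$. Then, for every
$\epsilon\in(0,1)$,
\[
\limsup_{n\to\infty}\frac{M^\star(n,\epsilon)}{n^{d/2}}
\le\frac1{\omega_{1-\epsilon}}\int_{\cP_W}w(q)\,dq .
\]
\end{theorem}

\begin{proof}
Let $\tau$ be the value of $\phi$ on the sphere of radius $r_{1-\epsilon}$.
Integrating separately inside and outside this sphere gives
\begin{equation}
\int_{\bbR^d}\min\{\phi,\tau\}=\tau\omega_{1-\epsilon}+\epsilon .
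\label{eq:ball}
\end{equation}
For $a\in\cA$, let $\bar a$ be the nearest point of $\cP_W$. Our auxiliary
density is
\[
G_n(a,t):=\tau n^{d/2}\,w(\bar a)\,\phi_{\Gamma(\bar a)}(t)\,
\mathbf 1\{\|a-\bar a\|\le n^{-1/4}\}.
\]
The Gaussian factor integrates to one, and the neighborhoods decrease to
$\cP_W$. Therefore
\begin{equation}
\int G_n=\tau n^{d/2}\Bigl(\int_{\cP_W}w+o(1)\Bigr).
\label{eq:mass}
\end{equation}

Let $\mu_n=\min_p\int\min\{F_{n,p},G_n\}$, attained at the type $p_n$. Pass to
a subsequence along which $\mu_n$ tends to its lower limit and $p_n$ tends to
some $p$. Put $q=pW$. The substitution $a=p_nW+s/\sqrt n$ gives
\[
\mu_n=\int_{L^\perp}\!\int_L
\min\bigl\{f_{n,p_n}(s+t),\ n^{-d/2}G_n(p_nW+s/\sqrt n,\,t)\bigr\}\,ds\,dt .
\]
Fix $s$ and $t$. The first entry of the minimum tends to
$\phi_{\Sigma(p)}(s+t)$ by Lemma~\ref{lem:llt}. Since $p_nW\in\cP_W$, we have
$\|a-\bar a\|\le\|s\|/\sqrt n$. Thus the indicator in $G_n$ is eventually $1$,
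and $\bar a\to q$. The second entry therefore tends to
$\tau w(q)\phi_{\Gamma(q)}(t)$, which is at least
$\tau\sqrt{\det I(p)}\,\phi_{\Gamma(q)}(t)$. By Fatou's lemma,
Lemma~\ref{lem:factor} with $\Sigma=\Sigma(p)$, and \eqref{eq:ball},
\[
\liminf_{n\to\infty}\mu_n
\ge\int_{L^\perp}\phi_{\Gamma(q)}(t)
\int_L\min\bigl\{\phi(\zeta(s+t)),\tau\bigr\}\sqrt{\det I(p)}\,ds\,dt
=\tau\omega_{1-\epsilon}+\epsilon .
\]
Lemma~\ref{lem:meta} now gives
$M^\star(n,\epsilon)(\tau\omega_{1-\epsilon}-o(1))\le\int G_n$. Combining this
with \eqref{eq:mass} and cancelling $\tau$ proves the theorem.
\end{proof}

\subsection{Fisher Volume and Testing Constant}

It remains to compare Theorem~\ref{thm:sphere} with the constants of
\cite{FLLJ}, which are defined as follows. For $q\in\cP_W$ and $z\in\cH$, let
\begin{gather*}
I_W(q):=E^\top\diag(1/q)E,\qquad
\cJ_W:=\int_{\cP_W}\sqrt{\det I_W(q)}\,dq,\\
\xi_q(z):=\bigl\|I_W(q)^{-1/2}E^\top\diag(1/q)z\bigr\|^2 .
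\end{gather*}
With $q=pW$ and $Z_p\sim\mathcal N(0,\Sigma(p))$, let
\begin{align*}
H_p(z)&:=\log\frac{\phi_{\Sigma(p)}(z)}{\phi_{\Siid(q)}(z)}
 -\frac{\log e}2\,\xi_q(z),\\
B_\alpha(p)&:=\inf\bigl\{\bbE[2^{-H_p(Z_p)}\chi(Z_p)]:\
 \chi:\cH\to[0,1],\ \bbE\chi(Z_p)\ge\alpha\bigr\}.
\end{align*}
The first term of $H_p$ is called $R_p$ in \cite{FLLJ}. Finally,
\begin{align*}
C_{W,\alpha}^{J,{\rm int}}&:=-\frac d2\log(2\pi)
 +\sup_{p\in\Delta_{k-1}}[-\log B_\alpha(p)],\\
\Cstr&:=\inf_{\eta\in(\epsilon,1)}
 \Bigl\{C_{W,1-\eta}^{J,{\rm int}}-\log\Bigl(1-\frac\epsilon\eta\Bigr)\Bigr\}.
\end{align*}
To evaluate these constants, put
\[
\kappa(p):=\sqrt{\frac{\det I(p)}{\det I_W(pW)}},\qquad
\kappa_W:=\max_{p\in\Delta_{k-1}}\kappa(p).
\]
The maximum exists because $\kappa$ is positive and continuous.

\begin{lemma}\label{lem:constant}
For every $\alpha\in(0,1)$, we have
$C_{W,\alpha}^{J,{\rm int}}=\log(\kappa_W/\omega_\alpha)$.
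\end{lemma}

\begin{proof}
For $z\in\cH$ we have $\Siid(q)\diag(1/q)z=z$. Hence $\Siid(q)^{-1}z$ is the
projection of $\diag(1/q)z$ onto $\cH$. In Lemma~\ref{lem:factor} with
$\Sigma=\Siid(q)$, it follows that $I=I_W(q)$ and $\|\zeta\|^2=\xi_q$. So for
$z=s+t$,
\[
\phi_{\Siid(q)}(z)\,e^{\xi_q(z)/2}
=(2\pi)^{-d/2}\sqrt{\det I_W(q)}\;\phi_{\Gamma(q)}(t).
\]
Divide by \eqref{eq:factor} for $\Sigma=\Sigma(p)$, and let $\zeta$ now refer
to that covariance. The factor $\phi_{\Gamma(q)}(t)$ cancels, leaving
\[
2^{-H_p(z)}=\kappa(p)^{-1}e^{\|\zeta(z)\|^2/2}.
\]
This increases with $\|\zeta(z)\|$, and $\zeta(Z_p)$ is standard Gaussian. The
optimal $\chi$ is therefore the indicator of $\{\|\zeta\|\le r_\alpha\}$, and
$B_\alpha(p)=(2\pi)^{-d/2}\omega_\alpha/\kappa(p)$.
\end{proof}

We can now prove the main theorem of \cite{FLLJ}.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, the constant $\Cstr$ is finite, and
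\[
\log M^\star(n,\epsilon)
\le\frac d2\log n+\log\cJ_W+\log\frac{\kappa_W}{\omega_{1-\epsilon}}+o(1),
\qquad\text{where}\quad
\log\frac{\kappa_W}{\omega_{1-\epsilon}}<\Cstr .
\]
In particular, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:sphere} with $w=\kappa_W\sqrt{\det I_W}$.
For $\eta\in(\epsilon,1)$ we have
$0<(1-\epsilon/\eta)\,\omega_{1-\eta}\le(1-\epsilon)\,\omega_{1-\epsilon}$. By
Lemma~\ref{lem:constant},
\[
\log\frac{\kappa_W}{(1-\epsilon)\,\omega_{1-\epsilon}}\le\Cstr<\infty ,
\]
which gives both remaining assertions.
\end{proof}

Together with Proposition~\ref{prop:ach}, this also recovers the
bounded-remainder converse and the strong converse of
\cite[Theorem~2 and Corollary~1]{FLLJ}, without a divergence covering.

\begin{corollary}
For every $\epsilon\in(0,1)$, we have
$\log M^\star(n,\epsilon)=\frac d2\log n+O(1)$. In particular, the logarithmic
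$\epsilon$-capacity $\liminf_n\log M^\star(n,\epsilon)/\log n$ equals $d/2$.
\end{corollary}

\section{Binary Case}\label{sec:bsc}

The following example shows that Theorem~\ref{thm:sphere} can be attained.

\begin{proposition}\label{prop:bsc}
For the BSC with crossover probability $\delta\in(0,1/2)$ and every
$\epsilon\in(0,1)$,
\[
\lim_{n\to\infty}\frac{M^\star(n,\epsilon)}{\sqrt n}
=\frac{1-2\delta}{2\sqrt{\delta(1-\delta)}\;\Phi^{-1}(1-\epsilon/2)} .
\]
\end{proposition}

\begin{proof}
Put $v=\delta(1-\delta)$ and $r=\Phi^{-1}(1-\epsilon/2)$, so that
$\omega_{1-\epsilon}=2r$. For every $p$, the operator $\Sigma(p)$ is
multiplication by $2v$. The segment $\cP_W$ has length $\sqrt2(1-2\delta)$.
Theorem~\ref{thm:sphere} with $w=(2v)^{-1/2}$ gives the upper bound.

For the lower bound, fix $r'>r$ and let
$D=\lceil2r'\sqrt{nv}/(1-2\delta)\rceil$. Take one codeword of each Hamming
weight $0,D,2D,\dots$ up to $n$; there are more than $n/D$ of them. The output
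weight has variance $nv$ under each codeword, and its means are spaced
$(1-2\delta)D\ge2r'\sqrt{nv}$ apart. By the Berry--Esseen theorem, decoding to
the nearest mean fails with probability at most $2\Phi(-r')+O(n^{-1/2})$. This
is below $\epsilon$ for large $n$. Now let $r'\downarrow r$.
\end{proof}

\begin{remark}
For the parameters $\delta=0.11$ and $\epsilon=10^{-3}$ used in \cite{FLLJ},
the limit is about $0.38$, while \eqref{eq:main} bounds it by about $0.62$.
\end{remark}

\section{Conclusion}

The Fisher-volume converse follows from a sphere-packing bound in the affine
hull of the reachable output polytope. The only limit theorem for the channel
that this bound needs is a pointwise local limit theorem, and the boundary of
the polytope requires no separate analysis. The resulting constant is exact for
the BSC. We do not claim that it is exact for $d\ge2$, where balls do not tile
space.

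\appendices

\section{Proof of Lemma~\ref{lem:llt}}

This is the classical Fourier argument \cite[Ch.~XV.5]{feller}. The Gaussian
majorant below is also used in \cite[Appendix~A]{FLLJ}.

Deleting the last coordinate is a linear bijection $\cH\to\bbR^{m-1}$, and it
multiplies all densities by the same constant. We may therefore delete that
coordinate from all vectors and covariances. Then $N\in\bbZ^{m-1}$, and $U$ is
uniform on $[0,1)^{m-1}$. Fix $z$, and put
\[
\nu_n=\lfloor np_nW+\sqrt n\,z\rfloor,\qquad
z_n=\frac{\nu_n-np_nW}{\sqrt n},
\]
where the floor is taken coordinatewise. Then $z_n\to z$. Let
$\psi_x(\theta)=\sum_yW(y|x)e^{i\langle\theta,b_y-W_x\rangle}$. Fourier
inversion on $\bbZ^{m-1}$ gives
\begin{align*}
f_{n,p_n}(z)&=n^{(m-1)/2}\,\bbP[N=\nu_n]\\
&=\frac1{(2\pi)^{m-1}}\int_{[-\pi\sqrt n,\pi\sqrt n]^{m-1}}
e^{-i\langle\theta,z_n\rangle}\prod_x\psi_x(\theta/\sqrt n)^{np_n(x)}\,d\theta .
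\end{align*}
For fixed $\theta$,
\[
\psi_x(\theta/\sqrt n)=1-\frac{\theta^\top\Siid(W_x)\theta}{2n}+O(n^{-3/2}),
\]
so the integrand tends to
$\exp\{-i\langle\theta,z\rangle-\theta^\top\Sigma(p)\theta/2\}$.

To dominate it, let $\theta\in[-\pi,\pi]^{m-1}$ and set $\theta_m=0$. Keeping
only the pairs that contain the symbol $m$, and using
$1-\cos\theta_y\ge2\theta_y^2/\pi^2$, we obtain
\[
|\psi_x(\theta)|^2
=1-\sum_{y,y'}W(y|x)W(y'|x)\bigl(1-\cos(\theta_y-\theta_{y'})\bigr)
\le1-\frac{4p_{\min}^2}{\pi^2}\|\theta\|^2 .
\]
The integrand is thus at most $\exp\{-2p_{\min}^2\|\theta\|^2/\pi^2\}$ in
modulus. By dominated convergence and the inversion formula for a Gaussian
density, $f_{n,p_n}(z)\to\phi_{\Sigma(p)}(z)$. \hfill$\square$

\end{document}
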